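\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\e}{\varepsilon}

\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\title{Fluctuations of the competition interface at a shock without localization of maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We consider exponential last passage percolation (LPP) in situations where the associated exclusion process has a shock. Ferrari and Nejjar proved that in the two-speed model the competition interface fluctuates on the scale $t^{1/3}$ like a difference of two independent GOE Tracy-Widom variables. We give a short proof of this theorem and of its general version. The independence is deduced from the two one-point limit laws, the law of large numbers, and the Harris and van den Berg-Kesten inequalities. No moderate deviation estimates and no bounds on the position of the maximizing paths are needed.
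\end{abstract}

\section{Introduction}
In last passage percolation (LPP), the sites of $\Z^2$ carry independent nonnegative weights, and one studies the largest weight that an up-right path can collect between a starting set and an endpoint. With exponential weights, these last passage times are the jump times of the totally asymmetric simple exclusion process (TASEP), and the starting set encodes the initial configuration. Both models belong to the Kardar-Parisi-Zhang class: for deterministic initial data, the fluctuations at distance $t$ are typically of order $t^{1/3}$ and follow laws from random matrix theory.

Split the starting set into a part $\cL^+$ in the second quadrant and a part $\cL^-$ in the fourth. Each point of the first quadrant is then won by the part from which its last passage time is larger. The boundary between the two regions is the \emph{competition interface} of P.A.~Ferrari and Pimentel~\cite{FP05}, who showed that it is a time change of the trajectory of a second class particle. If the TASEP has a shock, the interface has a deterministic asymptotic direction~\cite{FMP09}.

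The fluctuations around this direction were found by P.L.~Ferrari and Nejjar~\cite{FN17}. The position of the interface is decided by the difference of the last passage times from $\cL^+$ and $\cL^-$. Each of the two has a known limit law, and the problem is to show that they are asymptotically independent. In~\cite{FN17} this rests on two results of~\cite{FN15}. The first is slow decorrelation~\cite{Fer08,CFP12}, by which one endpoint can be moved a distance $t^\nu$, $1/3<\nu<1$, along a characteristic. The second is a localization result, proven with moderate deviation estimates: the two maximizing paths then stay on opposite sides of a deterministic line. The later works~\cite{Nej18,FGN19,BF22,FN24} streamline this scheme or carry it over to other shocks and to the second class particle, and they also localize the paths. A different route, for soft shocks, is the factorization of determinantal kernels in~\cite{QR20}.

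In this paper we prove the main result of~\cite{FN17}, Theorem~\ref{main} below, without any localization. There are two observations. First, it is enough that the two maximizers avoid \emph{each other}, wherever they may be (Proposition~\ref{corr}). Second, at a shock this follows from the one-point laws. Indeed, maximizers that meet can be swapped, which gives an inequality between four last passage times (Lemma~\ref{swap}). If one endpoint is moved by only $Kt^{1/3}$, the centering terms violate this inequality by a multiple of $Kt^{1/3}$, while the four fluctuations are of order $t^{1/3}$. Hence the maximizers are unlikely to meet when the constant $K$ is large. The argument is organized around a general statement, Theorem~\ref{general}, which also contains the general theorem of~\cite{FN17}, see Section~\ref{sectFN}.

The individual tools are known. The reduction to a difference of last passage times is from~\cite{FN17}. The use of the Harris-FKG inequality for the lower bound, and of a one-sided form of slow decorrelation for the upper bound, is from Nejjar~\cite{Nej18}. Basu, Busani and Ferrari~\cite{BBF23} applied the van den Berg-Kesten (BK) inequality to non-intersecting maximizers in order to bound the covariance of the Airy$_1$ process; this is the closest precedent for Proposition~\ref{corr}. Swapping paths is a standard device, see e.g.~\cite[Section~3.2.4]{GZ22} for its relation to disjointness. Our contribution is to combine these tools inside the $t^{1/3}$ window of the shock, where the one-point laws alone force disjointness.

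\section{Last Passage Percolation and Competition Interface}
\subsection{Model and main result}
We write $\N=\{1,2,\ldots\}$, order $\Z^2$ coordinatewise, and denote convergence in distribution by $\Rightarrow$. Take deterministic TASEP initial positions $x_k(0)\in\Z$, strictly decreasing in $k\in\Z$, with $x_0(0)=1$ and $x_1(0)<-1$. The starting sets are
\begin{equation}
\begin{aligned}
\cL^+&=\{(k+x_k(0),k):k>0\}\subset\{(i,j):i\leq -1,\ j\geq 1\},\\
\cL^-&=\{(k+x_k(0),k):k\leq 0\}\subset\{(i,j):i\geq 1,\ j\leq 0\}.
\end{aligned}
\end{equation}
It is understood that there are infinitely many holes to the right of the origin, so that all maxima below are over finite sets. The weights $\omega_{i,j}$ are independent. They vanish on $\cL^+\cup\cL^-$ and are exponential with rate $v_j>0$ elsewhere.

A path is a sequence of points of $\Z^2$ with steps $(1,0)$ or $(0,1)$, and $\omega(\pi)$ is the sum of the weights of the points of $\pi$. The last passage times are
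\begin{equation}
L^\pm(z)=\max_{\pi:\cL^\pm\to z}\omega(\pi),\qquad L_{Q\to E}=\max_{\pi:Q\to E}\omega(\pi)-\omega_Q,
\end{equation}
with $\max\emptyset=-\infty$. We let $\pi^\pm(z)$ be a maximizer for $L^\pm(z)$, selected by any fixed rule. For $Q\leq E$ in $\N^2$, concatenation of paths gives
\begin{equation}\label{super}
L^\pm(E)\geq L^\pm(Q)+L_{Q\to E}\geq L^\pm(Q).
\end{equation}

\subsubsection{The competition interface}
Call $z$ \emph{red} if $L^+(z)>L^-(z)$ and \emph{blue} if $L^-(z)>L^+(z)$. For $k\geq1$, the point $(0,k)$ is red and $(k,0)$ is blue. Almost surely every point of $\N^2$ has a color, since a path to it from $\cL^+$ collects an exponential weight in column $0$, which paths from $\cL^-$ never visit. The competition interface $\phi_n=(I_n,J_n)$ starts at $\phi_0=(0,0)$ and evolves by
\begin{equation}\label{interface}
\phi_{n+1}-\phi_n=\begin{cases}(1,0)&\textrm{if }\phi_n+(1,1)\textrm{ is red},\\
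(0,1)&\textrm{if }\phi_n+(1,1)\textrm{ is blue}.\end{cases}
\end{equation}
In particular $I_n+J_n=n$.

For $\alpha\in(0,1)$, the \emph{two-speed model} is defined by
\begin{equation}\label{twospeed}
x_k(0)=-2k\ \textrm{ for }k\neq0,\qquad v_j=1\ \textrm{ for }j>0,\qquad v_j=\alpha\ \textrm{ for }j\leq0.
\end{equation}
We associate with it the constants
\begin{equation}
\sigma_1=\frac{2^{2/3}}{(2-\alpha)^{1/3}},\qquad
\sigma_2=\frac{2^{2/3}(2-2\alpha+\alpha^2)^{1/3}}{\alpha^{2/3}(2-\alpha)},\qquad
\gamma=\frac{2^{4/3}}{(2-\alpha)^{4/3}},
\end{equation}
and we denote by $F_\GOE$ the GOE Tracy-Widom distribution function~\cite{TW96}.

\begin{thm}[Theorem~2.1 in~\cite{FN17}]\label{main}
In the model \eqref{twospeed}, for every $s\in\R$,
\begin{equation}\label{mainlimit}
\lim_{t\to\infty}\Pb\left(\frac{I_{\lfloor t\rfloor}-J_{\lfloor t\rfloor}-(\alpha-1)t}{t^{1/3}}\leq s\right)=\Pb(\chi_2-\chi_1\geq0),
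\end{equation}
where $\chi_1,\chi_2$ are independent and
\begin{equation}
\Pb(\chi_1\leq x)=F_\GOE\left(\frac{x-\gamma s}{\sigma_1}\right),\qquad
\Pb(\chi_2\leq x)=F_\GOE\left(\frac{x-\gamma s/\alpha}{\sigma_2}\right).
\end{equation}
\end{thm}

In the arXiv version of~\cite{FN17} the right-hand side reads $\Pb(\chi_1-\chi_2\geq0)$. This is a misprint: that expression decreases in $s$, and the general theorem of~\cite{FN17} gives \eqref{mainlimit}.

\subsubsection{Results used in the proof}
We use the following three facts and prove everything else.

\medskip\noindent
\emph{One-point laws.} In the model \eqref{twospeed}, let $\eta_0=\alpha/(2-\alpha)$ and $\mu=4/(2-\alpha)$. For all $u,x\in\R$,
\begin{equation}\label{onepoint}
\begin{aligned}
\lim_{\ell\to\infty}\Pb\left(L^+(\lfloor\eta_0\ell+u\ell^{1/3}\rfloor,\ell)\leq\mu\ell+x\ell^{1/3}\right)&=F_\GOE\left(\frac{x-2u}{\sigma_1}\right),\\
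\lim_{\ell\to\infty}\Pb\left(L^-(\lfloor\eta_0\ell+u\ell^{1/3}\rfloor,\ell)\leq\mu\ell+x\ell^{1/3}\right)&=F_\GOE\left(\frac{x-2u/\alpha}{\sigma_2}\right).
\end{aligned}
\end{equation}
These are the half-line-to-point asymptotics of~\cite[Section~4.1]{FN15}, with the constants listed in Corollary~2.2 there. (The additional starting point $(1,0)$ changes $L^-$ by at most a single weight.) They are an input in~\cite{FN17} as well. Each concerns a single last passage time. We use neither the no-crossing results of~\cite{FN15} nor any statement on the joint law of $L^+$ and $L^-$.

\medskip\noindent
\emph{Law of large numbers}~\cite{Ros81}. For i.i.d.\ exponential weights of rate $1$,
\begin{equation}\label{lln}
r^{-1}L_{(0,0)\to(r,r)}\to4\quad\textrm{in probability as }r\to\infty.
\end{equation}

\medskip\noindent
\emph{Harris' inequality}~\cite{Har60}. If two events are both decreasing in a finite family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.

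\subsection{General Theorem and proof of Theorem~\ref{main}}
We return to general $x_k(0)$ and $v_j$. Given $\eta_0>0$ and $\mu,u\in\R$, set
\begin{equation}
E_\ell=(\lfloor\eta_0\ell+u\ell^{1/3}\rfloor,\ell),\quad \ell\in\N,\qquad X^\pm(i,j)=\frac{L^\pm(i,j)-\mu j}{j^{1/3}}.
\end{equation}

\begin{assumption}\label{AssA}
There are continuous distribution functions $G_1,G_2$ such that $X^+(E_\ell)\Rightarrow G_1$ and $X^-(E_\ell)\Rightarrow G_2$ as $\ell\to\infty$.
\end{assumption}

The second assumption says that the endpoint of the $\cL^+$ problem can be moved back, without changing the limit law, until the maximizers are unlikely to meet.

\begin{assumption}\label{AssB}
For every $\delta>0$ there are deterministic points $Q_\ell\leq E_\ell$ in $\N^2$ and numbers $c_\ell$, defined for large $\ell$, such that
\begin{itemize}
\item[(a)] $\ell^{-1/3}(L_{Q_\ell\to E_\ell}-c_\ell)\to0$ in probability,
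\item[(b)] $\ell^{-1/3}(L^+(Q_\ell)+c_\ell-\mu\ell)\Rightarrow G_1$,
\item[(c)] $\limsup_{\ell\to\infty}\Pb(\pi^+(Q_\ell)\cap\pi^-(E_\ell)\neq\emptyset)\leq\delta$.
\end{itemize}
\end{assumption}

\begin{thm}\label{general}
Let Assumptions~\ref{AssA} and~\ref{AssB} hold, and let $\chi_1,\chi_2$ be independent with distribution functions $G_1,G_2$. Then, for any $a_t=o(t^{1/3})$,
\begin{equation}\label{genlimit}
\lim_{t\to\infty}\Pb\left(I_{\lfloor t\rfloor}-J_{\lfloor t\rfloor}\leq-\frac{1-\eta_0}{1+\eta_0}\,t+\frac{2u\,t^{1/3}}{(1+\eta_0)^{4/3}}+a_t\right)=\Pb(\chi_2-\chi_1>0).
\end{equation}
\end{thm}

This is proven in Section~\ref{sectProof}. We first deduce Theorem~\ref{main}, with the help of two elementary lemmas. Say that a sequence of points $(i,j)\in\N^2$ has \emph{offset} $u$ if $j\to\infty$ and $(i-\eta_0j)/j^{1/3}\to u$ along it. The first lemma shows, by a monotonicity argument as in~\cite{FN17}, that limit laws depend only on the offset.

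\begin{lem}\label{offset}
Let $X$ be $X^+$, $X^-$ or the pair $(X^+,X^-)$. If $X(E_\ell)\Rightarrow G$ for a continuous distribution function $G$, then $X(z)\Rightarrow G$ along every sequence of points $z$ with offset $u$.
\end{lem}
\begin{proof}
Fix $\e>0$, write $z=(i,j)$ and put $j_\pm=j\pm\lceil\e j^{1/3}\rceil$. The first coordinate of $E_{j_\pm}$ is $i\pm\eta_0\e j^{1/3}+o(j^{1/3})$, so eventually $E_{j_-}\leq z\leq E_{j_+}$. By \eqref{super}, $X(z)$ lies coordinatewise between the two variables
\begin{equation}
(j_\pm/j)^{1/3}X(E_{j_\pm})+\mu(j_\pm-j)j^{-1/3}.
\end{equation}
Their limit laws are $G$ shifted by $\pm\mu\e$ in each coordinate. Now let $\e\to0$.
\end{proof}

The second lemma takes the place of localization. On $\N^2$, let $\Delta=L^--L^+$.

\begin{lem}\label{swap}
Let $Q,E\in\N^2$. If $\pi^+(Q)$ and $\pi^-(E)$ have a common point, then $\Delta(E)\leq\Delta(Q)$.
\end{lem}
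\begin{proof}
Exchange the parts of the two paths that come after a common point. This gives a path from $\cL^+$ to $E$ and a path from $\cL^-$ to $Q$, with the same total weight as before. Hence $L^+(Q)+L^-(E)\leq L^+(E)+L^-(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\eta_0=\alpha/(2-\alpha)<1$, $\mu=4/(2-\alpha)=2(1+\eta_0)$ and $u=\gamma s/2$. With $a_t=0$, the threshold in \eqref{genlimit} is $(\alpha-1)t+st^{1/3}$. By \eqref{onepoint}, Assumption~\ref{AssA} holds with the laws of $\chi_1,\chi_2$ given in Theorem~\ref{main}. Since $\Pb(\chi_1=\chi_2)=0$, it remains to check Assumption~\ref{AssB}.

For a constant $K>0$ we choose
\begin{equation}
r=\lfloor K\ell^{1/3}\rfloor,\qquad Q_\ell=E_\ell-(r,r),\qquad c_\ell=4r.
\end{equation}
For large $\ell$ all weights between $Q_\ell$ and $E_\ell$ have rate $1$, so (a) follows from \eqref{lln}.

The points $Q_\ell$ have offset $u'=u-(1-\eta_0)K$. Put $m_+=2$, $m_-=2/\alpha$, and define $W^\pm_\ell$ and $Z^\pm_\ell$ by
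\begin{equation}\label{four}
\begin{aligned}
L^\pm(E_\ell)&=\mu\ell+(m_\pm u+W_\ell^\pm)\,\ell^{1/3},\\
L^\pm(Q_\ell)&=\mu(\ell-r)+(m_\pm u'+Z_\ell^\pm)\,\ell^{1/3}.
\end{aligned}
\end{equation}
Let $\xi$ have distribution $F_\GOE$. By \eqref{onepoint} at $u$ and at $u'$, together with Lemma~\ref{offset}, each of $W^+_\ell,Z^+_\ell$ converges in distribution to $\sigma_1\xi$, and each of $W^-_\ell,Z^-_\ell$ to $\sigma_2\xi$. Note that these limits do not depend on $K$. As $4-\mu=2(1-\eta_0)$, we get
\begin{equation}
\frac{L^+(Q_\ell)+4r-\mu\ell}{\ell^{1/3}}=(4-\mu)K+2u'+Z_\ell^++o(1)=2u+Z_\ell^++o(1),
\end{equation}
which proves (b). Moreover, with $d=(m_--m_+)(1-\eta_0)>0$, \eqref{four} gives
\begin{equation}
\frac{\Delta(E_\ell)-\Delta(Q_\ell)}{\ell^{1/3}}=dK+W_\ell^--W_\ell^+-Z_\ell^-+Z_\ell^+.
\end{equation}
If $\pi^+(Q_\ell)$ and $\pi^-(E_\ell)$ meet, this is at most $0$ by Lemma~\ref{swap}, so one of the four random terms has modulus at least $dK/4$. By a union bound,
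\begin{equation}
\limsup_{\ell\to\infty}\Pb(\pi^+(Q_\ell)\cap\pi^-(E_\ell)\neq\emptyset)\leq4\,\Pb\big(\max\{\sigma_1,\sigma_2\}\,|\xi|\geq dK/4\big).
\end{equation}
For $K$ large this is at most $\delta$, which is (c).
\end{proof}

\subsection{Proof of Theorem~\ref{general}}\label{sectProof}
The position of the interface can be read off from the color of a single point. The following is an exact form of~\cite[Proposition~2.4]{FN17}.

\begin{prop}\label{color}
Almost surely, for all $n\geq0$ and $0\leq i\leq n+1$, the point $(i,n+1-i)$ is red if $i\leq I_n$ and blue if $i>I_n$.
\end{prop}
\begin{proof}
This holds for points on the axes, and hence for $n=0$. For $z\in\N^2$,
\begin{equation}
L^\pm(z)=\omega_z+\max\{L^\pm(z-(1,0)),L^\pm(z-(0,1))\},
\end{equation}
so if the left and lower neighbors of $z$ have the same color, then $z$ has it too. Suppose the claim holds for $n$. Then $(i,n+2-i)$ is red for $i\leq I_n$ and blue for $i\geq I_n+2$. The remaining point, with $i=I_n+1$, is $\phi_n+(1,1)$. By \eqref{interface} it is red if $I_{n+1}=I_n+1$ and blue if $I_{n+1}=I_n$.
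\end{proof}

Next we bound the dependence between two last passage times by the probability that their maximizers meet.

\begin{prop}\label{corr}
For all $Q,E\in\N^2$ and $a,b\in\R$,
\begin{equation}\label{correq}
\begin{aligned}
0&\leq\Pb(L^+(Q)\leq a,\,L^-(E)\leq b)-\Pb(L^+(Q)\leq a)\,\Pb(L^-(E)\leq b)\\
&\leq\Pb(\pi^+(Q)\cap\pi^-(E)\neq\emptyset).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
The first bound is Harris' inequality. The middle expression is a covariance of indicators, so it is unchanged when both events are replaced by their complements. Let $F$ be the event that there are \emph{disjoint} paths $\pi:\cL^+\to Q$ and $\pi':\cL^-\to E$ with $\omega(\pi)>a$ and $\omega(\pi')>b$. If $L^+(Q)>a$ and $L^-(E)>b$, then either $F$ occurs or the two maximizers meet. So the second bound follows from
\begin{equation}\label{BK}
\Pb(F)\leq\Pb(L^+(Q)>a)\,\Pb(L^-(E)>b).
\end{equation}
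This is the BK inequality~\cite{BK85}. As our weights are continuous, we include the usual proof (cf.~\cite[Section~2.3]{Gri99}).

Let $V$ be the finite set of points lying on some path from $\cL^+$ to $Q$ or from $\cL^-$ to $E$, and let $\omega'$ be an independent copy of $\omega$. For $S\subset V$, define $F_S$ like $F$, except that $\pi'$ collects $\omega'_z$ instead of $\omega_z$ at the points $z\in S$. Then $F_\emptyset=F$, and by independence $\Pb(F_V)$ is at most the right-hand side of \eqref{BK}. Thus it suffices to show $\Pb(F_S)\leq\Pb(F_{S\cup\{z\}})$ for $z\in V\setminus S$.

Condition on all variables other than $\omega_z,\omega_z'$. Let $U$ be the set of values of $\omega_z$ for which $F_S$ is realized by a pair $(\pi,\pi')$ with $z\notin\pi'$. Let $U'$ be the corresponding set for pairs with $z\in\pi'$, which by disjointness have $z\notin\pi$. Then
\begin{equation}
F_S=\{\omega_z\in U\cup U'\},\qquad F_{S\cup\{z\}}=\{\omega_z\in U\}\cup\{\omega'_z\in U'\}.
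\end{equation}
The sets $U,U'$ are increasing subsets of $[0,\infty)$, so one contains the other. The conditional probability of $F_S$ is therefore the larger of those of $\{\omega_z\in U\}$ and $\{\omega_z'\in U'\}$, and this is at most that of $F_{S\cup\{z\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We first show that
\begin{equation}\label{joint}
(X^+(E_\ell),X^-(E_\ell))\Rightarrow(\chi_1,\chi_2).
\end{equation}
Fix $x,y\in\R$ and let $p_\ell=\Pb(X^+(E_\ell)\leq x,\,X^-(E_\ell)\leq y)$. The first bound in \eqref{correq}, with $Q=E=E_\ell$, gives $\liminf p_\ell\geq G_1(x)G_2(y)$. Now take $\e,\delta>0$, and $Q_\ell,c_\ell$ from Assumption~\ref{AssB}. By \eqref{super} and (a), we have $L^+(Q_\ell)+c_\ell\leq L^+(E_\ell)+\e\ell^{1/3}$ with probability tending to one. Hence
\begin{equation}
p_\ell\leq\Pb\left(\frac{L^+(Q_\ell)+c_\ell-\mu\ell}{\ell^{1/3}}\leq x+\e,\ X^-(E_\ell)\leq y\right)+o(1).
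\end{equation}
The second bound in \eqref{correq}, together with (b) and (c), gives $\limsup p_\ell\leq G_1(x+\e)G_2(y)+\delta$. Letting $\e,\delta\to0$ proves \eqref{joint}.

Let $w_t$ be the threshold in \eqref{genlimit}, and set
\begin{equation}
n=\lfloor t\rfloor,\qquad i=\lfloor(n+w_t)/2\rfloor+1,\qquad j=n+1-i.
\end{equation}
Then
\begin{equation}
i=\frac{\eta_0t}{1+\eta_0}+\frac{u\,t^{1/3}}{(1+\eta_0)^{4/3}}+o(t^{1/3}),\qquad
j=\frac{t}{1+\eta_0}-\frac{u\,t^{1/3}}{(1+\eta_0)^{4/3}}+o(t^{1/3}),
\end{equation}
so the points $z_t=(i,j)$ lie in $\N^2$ for large $t$ and have offset $u$. Since $I_n+J_n=n$, Proposition~\ref{color} gives, up to a null set,
\begin{equation}
\{I_n-J_n\leq w_t\}=\{I_n<i\}=\{z_t\textrm{ is blue}\}=\{X^-(z_t)>X^+(z_t)\}.
\end{equation}
By \eqref{joint} and Lemma~\ref{offset}, $(X^+(z_t),X^-(z_t))\Rightarrow(\chi_1,\chi_2)$. As $\chi_1,\chi_2$ are independent and have no atoms, $\Pb(\chi_1=\chi_2)=0$, and \eqref{genlimit} follows.
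\end{proof}

The proof of Theorem~\ref{main} is now complete.

\subsection{Application to the general model of Ferrari and Nejjar}\label{sectFN}
Theorem~2.2 of~\cite{FN17} asserts \eqref{genlimit} under three assumptions, of which the first is our Assumption~\ref{AssA}. We recover it by checking that the other two imply Assumption~\ref{AssB}. Write $\eta=\eta_0+u\ell^{-2/3}$, so that $E_\ell=(\lfloor\eta\ell\rfloor,\ell)$.

\begin{cor}[Theorem~2.2 in~\cite{FN17}]
Let Assumption~\ref{AssA} hold. Suppose that there are constants $\kappa\geq0$, $\mu_0\in\R$, $\nu\in(1/3,1)$ and $\beta\in(0,\nu)$ such that, with $E^+_\ell=(\lfloor\eta\ell-\kappa\ell^\nu\rfloor,\lfloor\ell-\ell^\nu\rfloor)$,
\begin{itemize}
\item[(i)] $\ell^{-\nu/3}(L_{E_\ell^+\to E_\ell}-\mu_0\ell^\nu)$ converges in distribution, and $\ell^{-1/3}(L^+(E^+_\ell)+\mu_0\ell^\nu-\mu\ell)\Rightarrow G_1$;
\item[(ii)] with probability tending to one, neither $\pi^+(E^+_\ell)$ nor $\pi^-(E_\ell)$ contains any of the points $D_\theta=(\lfloor\theta\eta\ell\rfloor,\lfloor\theta\ell\rfloor)$, $0\leq\theta\leq1-\ell^{\beta-1}$.
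\end{itemize}
Then \eqref{genlimit} holds for any $a_t=o(t^{1/3})$.
\end{cor}
\begin{proof}
Take $Q_\ell=E_\ell^+$ and $c_\ell=\mu_0\ell^\nu$. Since $\nu<1$, (i) gives (a) and (b). For (c), let $\ell$ be large enough that $\eta>0$, and view paths as polygonal curves. The sets $\cL^+$ and $\cL^-$ lie on opposite sides of the line $\{(\eta y,y):y\in\R\}$. So if $\pi^+(E_\ell^+)$ and $\pi^-(E_\ell)$ meet, one of them reaches a point $(\eta y,y)$ no later than the meeting point. Here $y\leq\ell-\ell^\nu\leq\ell-\ell^\beta$. Also $y>0$, because paths from $\cL^+$ stay in $\{j\geq1\}$ and paths from $\cL^-$ stay in $\{i\geq1\}$. Rounding down the coordinates of a point on a lattice edge gives an endpoint of that edge, so this path contains $D_{y/\ell}$. By (ii) this has vanishing probability, and Theorem~\ref{general} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF23}
R.~Basu, O.~Busani and P.L.~Ferrari, \emph{On the exponent governing the correlation decay of the Airy$_1$ process}, Comm. Math. Phys. \textbf{398} (2023), 1171--1211.

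\bibitem{BK85}
J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{BF22}
A.~Bufetov and P.L.~Ferrari, \emph{Shock fluctuations in TASEP under a variety of time scalings}, Ann. Appl. Probab. \textbf{32} (2022), 3614--3644.

\bibitem{CFP12}
I.~Corwin, P.L.~Ferrari and S.~P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 134--150.

\bibitem{FMP09}
P.A.~Ferrari, J.B.~Martin and L.P.R.~Pimentel, \emph{A phase transition for competition interfaces}, Ann. Appl. Probab. \textbf{19} (2009), 281--317.

\bibitem{FP05}
P.A.~Ferrari and L.P.R.~Pimentel, \emph{Competition interfaces and second class particles}, Ann. Probab. \textbf{33} (2005), 1235--1254.

\bibitem{Fer08}
P.L.~Ferrari, \emph{Slow decorrelations in Kardar-Parisi-Zhang growth}, J. Stat. Mech. (2008), P07022.

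\bibitem{FGN19}
P.L.~Ferrari, P.~Ghosal and P.~Nejjar, \emph{Limit law of a second class particle in TASEP with non-random initial condition}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 1203--1225.

\bibitem{FN15}
P.L.~Ferrari and P.~Nejjar, \emph{Anomalous shock fluctuations in TASEP and last passage percolation models}, Probab. Theory Related Fields \textbf{161} (2015), 61--109; arXiv:1306.3336.

\bibitem{FN17}
P.L.~Ferrari and P.~Nejjar, \emph{Fluctuations of the competition interface in presence of shocks}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{14} (2017), 299--325; arXiv:1603.07498.

\bibitem{FN24}
P.L.~Ferrari and P.~Nejjar, \emph{The second class particle process at shocks}, Stochastic Process. Appl. \textbf{170} (2024); arXiv:2309.09570.

\bibitem{GZ22}
S.~Ganguly and L.~Zhang, \emph{Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times}, arXiv:2204.01674.

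\bibitem{Gri99}
G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{Har60}
T.E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Nej18}
P.~Nejjar, \emph{Transition to shocks in TASEP and decoupling of last passage times}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{15} (2018), 1311--1334.

\bibitem{QR20}
J.~Quastel and M.~Rahman, \emph{TASEP fluctuations with soft-shock initial data}, Ann. H. Lebesgue \textbf{3} (2020), 999--1021.

\bibitem{Ros81}
H.~Rost, \emph{Non-equilibrium behaviour of a many particle process: density profile and local equilibria}, Z. Wahrsch. Verw. Gebiete \textbf{58} (1981), 41--53.

\bibitem{TW96}
C.A.~Tracy and H.~Widom, \emph{On orthogonal and symplectic matrix ensembles}, Comm. Math. Phys. \textbf{177} (1996), 727--754.

\end{thebibliography}

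\end{document}
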